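\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Integrity of Hypercubes and Hamming Graphs under Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study how many vertices must be deleted from a hypercube so that only
small components remain. The integrity of a graph is the least possible sum
of the number of deleted vertices and the size of the largest remaining
component. For the $d$-dimensional hypercube its order was known to lie
between $2^d/\sqrt d$ and $2^d\sqrt{(\ln d)/d}$. We prove that the larger
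order is correct, and that the integrity lies between $1-o(1)$ and $2+o(1)$
times $2^d\sqrt{(\ln d)/d}$. For Hamming graphs we find the cost of every
component size up to absolute constants. The lower bounds rest on a general
theorem: in any abelian Cayley graph, whatever its degree, carving out random
translates of a single set is optimal within a factor of $9$.

\section{Introduction.}

Suppose that a network is wired as a $d$-dimensional hypercube, and that some
of its nodes fail. We ask how many failures it takes to leave every surviving
node in touch with only a small part of the network. Two patterns of failure
come to mind at once. Removing the middle layer costs only about $2^d/\sqrt d$
nodes, but each of the two sides still holds almost half of the network.
Removing all nodes of even weight isolates every survivor, but it costs half
of the nodes. Our aim is to find the cheapest pattern for every component size
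between these extremes, up to a constant factor, and in particular to find
the point where the cost and the component size balance.

\subsection{Background}

The {\em integrity} $I(\Gamma)$ of a graph $\Gamma$ was introduced by
Barefoot, Entringer, and Swart \cite{BES} as a measure of vulnerability. It is
the minimum, over vertex sets $S$, of $|S|$ plus the number of vertices in a
largest component of $\Gamma-S$. For the hypercube $Q_d$ it was at first
conjectured to be $2^{d-1}+1$. In 1991 Beineke, Goddard, Hamburger, Kleitman,
Lipman, and Pippert \cite{BGHKLP} disproved this by showing that
$$c\,{2^d\over\sqrt d}\le I(Q_d)\le C\,{2^d\ln d\over\sqrt d},$$
and they suspected that their upper bound had the right order. Balogh,
M\'esz\'aros, and Wagner \cite{BMW} showed that it does not. By removing
spheres around suitably chosen points they obtained
$I(Q_d)=O(2^d\sqrt{(\ln d)/d})$. As far as we know, the order of the lower
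bound has not been improved since 1991, and the gap of $\sqrt{\ln d}$ has
remained open.

The known lower bound needs only one balanced cut, whose size is governed by
Harper's vertex-isoperimetric theorem \cite{Harper66}. Cuts of this kind also
give the order of the treewidth of Hamming graphs \cite{CK}. Harper's theorem
says more about small sets: a component holding a fraction $d^{-1/2}$ of the
cube has a boundary of at least a constant times $\sqrt{(\ln d)/d}$ times its
own size. These boundaries cannot simply be added up, because one deleted
vertex may border as many as $d$ components. We show that such sharing saves
at most a constant factor.

Our argument for this resembles that of Berger-Wolf and Reingold \cite{BR}, who bound the
bandwidth of Hamming graphs. They treat the small and the large entries of an
arrangement, the {\em smalls} and the {\em bigs}, separately. Each side is
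replaced by an extremal configuration, which is analyzed by adding one entry
at a time and counting only the lines that are not yet {\em protected}. The
two sides are compared only at the end. We treat the components of $\Gamma-S$
in a similar way. We use the terminology of \cite{BR} rather than its lemmas. Our
extremal configurations are different, and the counting step is a variant of
Petridis's proof \cite{Petridis} of Pl\"unnecke's inequality \cite{Plunnecke}.

We obtain three results. In every abelian Cayley graph, the cost of breaking
the graph into components of a permitted kind is determined, within a factor
of $9$, by the isoperimetry of a single permitted set (Theorems
\ref{lower} and \ref{upper}). For the Hamming graph $K_q^d$ this gives the cost
of every component size, and the order of the integrity, uniformly in $q$
(Theorem \ref{hamming} and Corollary \ref{hammingint}). For the hypercube we
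bring the two bounds within a factor of $2+o(1)$ (Theorem \ref{cube} and
Corollary \ref{cubeint}):
$$(1-o(1))\,2^d\sqrt{\ln d\over d}\ \le\ I(Q_d)\ \le\
(2+o(1))\,2^d\sqrt{\ln d\over d}.$$

\subsection{Problem Statement}

Let $G$ be a finite abelian group, and let $B\subseteq G$ satisfy $0\in B$ and
$B=-B$. The Cayley graph $\Gamma$ has vertex set $G$, and two distinct vertices
are adjacent when their difference is in $B$. For $q\ge2$, the Hamming graph
$K_q^d$ is the case where $G=\Z_q^d$ and $B$ consists of the vectors with at
most one nonzero coordinate. The hypercube is $Q_d=K_2^d$.

We are also given a family $\F$ of {\em permitted} subsets of $G$. It contains
the singletons and is closed under translation and under taking subsets. We
want to determine
$$\sigma(\F)=\min\left\{{|S|\over|G|}:\ \mbox{every component of $\Gamma-S$
is in $\F$}\right\}.$$
We compare this with a quantity that involves only one set at a time,
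$$h(\F)=\min_{\emptyset\ne X\in\F}{|X+B|-|X|\over|X+B|}.$$
When $\F$ consists of all sets with at most $\delta|G|$ elements, we write
$\sigma(\delta)$ and $h(\delta)$, and we put $L=\ln(1/\delta)$.

\subsection{Notation and Terminology}

\begin{itemize}
\item {\em Density} of $X\subseteq G$ -- the number $|X|/|G|$. The density of
the deleted set $S$ is denoted by $s$.
\item {\em Piece} -- the vertex set of a component of $\Gamma-S$. The pieces
are $A_1,\dots,A_N$.
\item {\em Neighborhood} -- the set $X+jB$ of vertices within distance $j$ of
$X$. Here $jB$ is the sum of $j$ copies of $B$.
\item {\em Boundary} -- the set $\partial X=(X+B)\setminus X$.
\item {\em Smalls} and {\em bigs} -- when each piece has been given the number
$0$ or $1$, the union of the pieces numbered $0$ and the union of the pieces
numbered $1$, respectively.
\end{itemize}

\section{Results}

We begin with arbitrary abelian Cayley graphs in Section \ref{sec:cayley},
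where we give a lower bound and an algorithm that matches it within a constant
factor. Section \ref{sec:hamming} evaluates both bounds for Hamming graphs.
Section \ref{sec:cube} improves the constants for the hypercube.

The lower bound has three steps.
\begin{enumerate}
\item Number the pieces $0$ or $1$ at random. However many pieces share a
deleted vertex, the smalls have a boundary of at most $|S|$ vertices, and so
do the bigs.
\item Replace each side, independently of the other, by an extremal subset,
its {\em core}. Few vertices are lost, and few vertices lie at distance two
from a core (Lemmas \ref{growth} and \ref{corelemma}).
\item Compare the two cores. They come within distance two of each other in
only $O(|S|)$ vertices. Averaging over the numbering shows that after $O(|S|)$
further deletions no two pieces have a common neighbor (Lemma \ref{thick}).
The boundaries of the pieces can then be added up.
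\end{enumerate}

\subsection{Abelian Cayley Graphs}
\label{sec:cayley}

The first lemma is where commutativity is used. When $K=|X+B|/|X|$ it is the
abelian case of \cite[Proposition 2.1]{Petridis}. We need other values of $K$
as well, and the same induction gives them.

\begin{lemma}
\label{growth}
Suppose that $X\subseteq G$ and a real number $K$ satisfy
\begin{equation}
\label{marginal}
|X+B|-|Z+B|\le K(|X|-|Z|)\qquad\mbox{for all }Z\subseteq X.
\end{equation}
Then for every $C\subseteq G$ with $0\in C$,
$$|X+C+B|-|X+B|\le K(|X+C|-|X|).$$
\end{lemma}

\begin{proof}
Both sides vanish for $C=\{0\}$. We add elements to $C$ one at a time. When
$c$ is about to be added, call $x\in X$ {\em protected} if $x+c$ already lies
in $X+C$, and let $Z$ be the set of protected elements. The set $X+C$ gains
exactly $|X|-|Z|$ elements. Since $Z+c+B$ is already contained in $X+C+B$,
every element gained by $X+C+B$ lies in $(X+B+c)\setminus(Z+B+c)$. There are
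$|X+B|-|Z+B|$ such elements. By (\ref{marginal}), the left side of the claimed
inequality grows by no more than the right side.
\end{proof}

\begin{definition}
A {\em core} of $U\subseteq G$ is a subset $X\subseteq U$, possibly empty, that
maximizes $|X|-|\partial X|$. For each $U$ we fix one core.
\end{definition}

\begin{lemma}
\label{corelemma}
If $X$ is the core of $U$, then
$$|U\setminus X|+{1\over2}\,\bigl|(X+2B)\setminus(X+B)\bigr|\le|\partial U|.$$
\end{lemma}

\begin{proof}
Comparing $X$ with $U$ gives $|U\setminus X|+|\partial X|\le|\partial U|$.
Since $|Z|-|\partial Z|=2|Z|-|Z+B|$ for every $Z$, comparing $X$ with its
subsets gives (\ref{marginal}) with $K=2$. Lemma \ref{growth} with $C=B$ now
yields $|X+2B|-|X+B|\le2|\partial X|$. The two inequalities together prove the
lemma.
\end{proof}

Next we pair the core of the smalls with the core of the bigs.

\begin{lemma}
\label{thick}
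Let $S\subseteq G$ be any set, with pieces $A_1,\dots,A_N$. There are subsets
$A'_j\subseteq A_j$ such that the sets $A'_j+B$ are pairwise disjoint and
$$\sum_j|A'_j|\ge|G|-9|S|.$$
In particular, $\sum_j|\partial A'_j|\le9|S|$.
\end{lemma}

\begin{proof}
Number the pieces $0$ or $1$, independently and with equal probabilities. Let
$U$ be the smalls and $W$ the bigs, and let $X$ and $Y$ be their cores. Give
each vertex $x\notin S$ the penalty
$$\pi(x)=\begin{cases}
1,&\mbox{if }x\in(U\setminus X)\cup(W\setminus Y),\\
1/2,&\mbox{if }x\in X\cap(Y+2B)\mbox{ or }x\in Y\cap(X+2B),\\
0,&\mbox{otherwise.}
\end{cases}$$

Both $U$ and $W$ are unions of pieces, so $\partial U$ and $\partial W$ are
contained in $S$. Hence $X+B\subseteq U\cup S$ is disjoint from $Y$, and
therefore $Y\cap(X+2B)\subseteq(X+2B)\setminus(X+B)$. The same holds with $X$
and $Y$ exchanged. Applying Lemma \ref{corelemma} to each side, we find that
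for every numbering
\begin{equation}
\label{total}
\sum_{x\notin S}\pi(x)\le|\partial U|+|\partial W|\le2|S|.
\end{equation}

Now fix two vertices $x$ and $y$ that lie in different pieces and have
$x-y\in2B$. With probability $1/2$ their pieces receive different numbers. In
that event $\pi(x)+\pi(y)\ge1$: either one of the two lies outside the core of
its side and has penalty $1$, or both lie in their cores and both have penalty
$1/2$. Therefore
\begin{equation}
\label{pair}
\E\,\pi(x)+\E\,\pi(y)\ge1/2.
\end{equation}

Let $A'_j=\{x\in A_j:\E\,\pi(x)<1/4\}$. By (\ref{total}), at most $8|S|$
vertices of the pieces are discarded, so at most $9|S|$ vertices of $G$ lie in
no $A'_j$. By (\ref{pair}), no $x\in A'_j$ and $y\in A'_l$ with $j\ne l$ have
$x-y\in2B$. Since $B=-B$, this says that the sets $A'_j+B$ are pairwise
disjoint. Finally, the sets $\partial A'_j$ are then disjoint from each other
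and from every $A'_l$, so together they have at most $9|S|$ elements.
\end{proof}

No such statement holds for graphs in general. If $S$ is the center of a large
star, then only one of the pieces can be kept.

\begin{theorem}
\label{lower}
For every abelian Cayley graph and every family $\F$ of permitted sets,
$\sigma(\F)\ge h(\F)/9$.
\end{theorem}

\begin{proof}
Let $S$ have only permitted pieces, and take the sets $A'_j$ of Lemma
\ref{thick}. They are permitted, so $|A'_j|\le(1-h(\F))|A'_j+B|$ for every $j$.
Summing over $j$ and using disjointness,
$$(1-9s)|G|\le\sum_j|A'_j|\le(1-h(\F))|G|.\qedhere$$
\end{proof}

The constant $1/9$ cannot be replaced by anything larger than $1/2$. Indeed,
take a long cycle whose length is divisible by $k+1$, and permit the sets of at
most $k$ vertices. Then $\sigma=1/(k+1)$ and $h=2/(k+2)$.

\vskip .1in
\noindent{\bf The algorithm.}
\vskip .05in

The matching upper bound comes from a known procedure. Alon and Klartag
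\cite{AK} used random translates of one set in this way, and the spheres of
\cite{BMW} are removed by a greedy version of it. We include the short proof.

\vskip .1in
\noindent{\bf Algorithm CARVE:}
\begin{enumerate}
\item Choose a permitted set $X$ that attains $h(\F)$, and put the elements of
$G$ in a uniformly random order.
\item For each vertex $v$, let $g(v)$ be the first element $g$ with
$v\in g+X+B$.
\item Delete $v$ if $v\in g(v)+\partial X$.
\end{enumerate}

\begin{theorem}
\label{upper}
CARVE leaves only permitted pieces, and the expected density of the deleted set
is $h(\F)$. Hence $\sigma(\F)\le h(\F)$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be adjacent surviving vertices. Then $u\in g(u)+X$, so
$v\in g(u)+X+B$, and $g(v)$ comes no later than $g(u)$. By symmetry
$g(u)=g(v)$. Thus every piece lies in one translate of $X$ and is permitted.
For a fixed $v$, the element $v-g(v)$ is uniformly distributed on $X+B$. So $v$
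is deleted with probability $|\partial X|/|X+B|=h(\F)$.
\end{proof}

We have thus placed $\sigma(\F)$ between $LB=h(\F)/9$ and $UB=h(\F)$, with no
dependence on the group or on the degree.

\subsection{The Hamming Graph: Arbitrary Piece Size}
\label{sec:hamming}

We now estimate $h(\delta)$ for $K_q^d$, where $q^{-d}\le\delta\le1/2$. We use
the bounded differences inequality \cite{McDiarmid}. It states that if a real
function $f$ of $d$ independent variables changes by at most $1$ when one
variable is changed, then for $v\ge0$
\begin{equation}
\label{mcd}
\Pr(f\ge\E f+v)\le e^{-2v^2/d}\qquad\mbox{and}\qquad
\Pr(f\le\E f-v)\le e^{-2v^2/d}.
\end{equation}

Estimates like the next one follow from the isoperimetric theorems of Harper
\cite{Harper66,Harper99}. We give a direct proof, with a constant that does not
depend on $q$. It passes from concentration to isoperimetry by controlling the
growth of neighborhoods, as E. Milman \cite{Milman} does for manifolds.

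\begin{lemma}
\label{expand}
Every set $X$ of density at most $\delta\le1/2$ in $K_q^d$ satisfies
$|X+B|\ge e^{\sqrt{L/d}/4}\,|X|$.
\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty. Choose a nonempty $Z\subseteq X$ that
minimizes $K=|Z+B|/|Z|$. It suffices to bound $K$ from below. The set $Z$
satisfies (\ref{marginal}) with this $K$, so Lemma \ref{growth} gives
$|Z+C+B|\le K|Z+C|$ whenever $0\in C$. By induction we get Pl\"unnecke's
inequality, $|Z+jB|\le K^j|Z|$.

Let $\zeta\le\delta$ be the density of $Z$, let $\ell=\ln(1/\zeta)\ge L$, and
let $f$ be the distance from a uniformly random vertex to $Z$. Since
$\Pr(f\le0)=\zeta$, the second inequality in (\ref{mcd}) gives
$\E f\le\sqrt{d\ell/2}$. The first one gives
$\Pr(f\ge\E f+\sqrt{d\ell})\le\zeta^2$. Hence for
$j=\lfloor2\sqrt{d\ell}\rfloor$ the set $Z+jB$ has density at least
$1-\zeta^2$, and $1-\zeta^2\ge\sqrt\zeta$ because $\zeta\le1/2$. Therefore
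$K^j\ge\zeta^{-1/2}$, and
$$\ln K\ge{\ell/2\over2\sqrt{d\ell}}\ge{1\over4}\sqrt{L\over d}.\qedhere$$
\end{proof}

For the algorithm we use Hamming balls, as \cite{BMW} does for $q=2$.

\begin{lemma}
\label{ball}
Let $p=\lfloor q/2\rfloor/q$ and $a=\sqrt{dL/2}$. Let $u\ge0$ be an integer, and
put
$$\theta=1-{a+u\over p(1-p)d}.$$
If $\theta\ge0$, then $h(\delta)\le(1-\theta)/(1-\theta^{u+1})$.
\end{lemma}

\begin{proof}
Fix a set of $\lfloor q/2\rfloor$ symbols. The {\em weight} of a vector is the
number of its coordinates that lie in this set. The vectors of weight $j$ have
density $b_j={d\choose j}p^j(1-p)^{d-j}$.

Put $v=a+u$ and $r=\lfloor pd-a\rfloor$. From $\theta\ge0$ we get $v<pd$, so
$u\le r<d$. Let $X$ be the set of vectors of weight at most $r$. By
(\ref{mcd}) its density is at most $e^{-2a^2/d}=\delta$. The set $X+B$ consists
of the vectors of weight at most $r+1$.

If $r+2-u\le j\le r+1$, then $j>pd-v+1$, and so
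$${b_{j-1}\over b_j}={j(1-p)\over(d-j+1)p}
\ge{1-v/(pd)\over1+v/((1-p)d)}
\ge1-{v\over pd}-{v\over(1-p)d}=\theta.$$
It follows that
$${|\partial X|\over|X+B|}={b_{r+1}\over b_0+\cdots+b_{r+1}}
\le{1\over1+\theta+\cdots+\theta^u}.\qedhere$$
\end{proof}

\begin{theorem}
\label{hamming}
For all $q\ge2$, $d\ge1$, and $q^{-d}\le\delta\le1/2$, the Hamming graph
$K_q^d$ satisfies
$${1\over45}\min\left\{1,\sqrt{\ln(1/\delta)\over d}\right\}
\le\sigma(\delta)\le
\min\left\{1,\ 9\sqrt{\ln(1/\delta)\over d}\right\}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{expand},
$$h(\delta)\ge1-e^{-\sqrt{L/d}/4}\ge{1\over5}\min\{1,\sqrt{L/d}\},$$
where we use the concavity of $1-e^{-x/4}$ and the fact that $1-e^{-1/4}>1/5$.
Theorem \ref{lower} gives the lower bound.

For the upper bound we may assume that $9\sqrt{L/d}<1$. Take
$u=\lfloor a\rfloor$ in Lemma \ref{ball}. Since $2/9\le p(1-p)\le1/4$, we have
$4a/d\le1-\theta\le9a/d<1$. Thus
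$\theta^{u+1}\le e^{-4a^2/d}=\delta^2\le1/4$, and
$h(\delta)\le12a/d\le9\sqrt{L/d}$. Theorem \ref{upper} completes the proof.
\end{proof}

\begin{corollary}
\label{hammingint}
For all $q\ge2$ and $d\ge2$,
$${1\over80}\,q^d\sqrt{\ln d\over d}\le I(K_q^d)\le12\,q^d\sqrt{\ln d\over d}.$$
\end{corollary}

\begin{proof}
Write $\rho=\sqrt{(\ln d)/d}$, so that $\rho<1$. For the lower bound take
$\delta=1/(2d^{1/3})$. Since $\ln d\le(3/e)d^{1/3}$, we have $\delta\ge\rho/3$.
For any $S$, either some piece has density greater than $\delta$, or Theorem
\ref{hamming} and $L\ge(\ln d)/3$ give $s\ge\rho/(45\sqrt3)\ge\rho/80$.

For the upper bound take $\delta=1/(2\sqrt d)$. Then $L\le(3/2)\ln d$ and
$\delta\le0.61\rho$, so $\sigma(\delta)+\delta\le(9\sqrt{3/2}+0.61)\rho\le12\rho$.
\end{proof}

The case $q=2$ settles the order of the integrity of the hypercube.

\subsection{The Hypercube: Bounds Within a Factor of Two}
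\label{sec:cube}

If every deleted vertex bordered exactly two pieces, adding up the boundaries
would lose only a factor of $2$. We now show that this factor is attained
asymptotically for the hypercube. We blur the pieces with a little noise, and
we charge each vertex only to a piece that holds a majority there, of which
there is at most one. Smoothing indicator functions in order to prove
isoperimetric bounds is a standard method; see Ledoux \cite{Ledoux}.

Throughout this section $y$ is a uniformly random vertex of $Q_d$, and
$e_1,\dots,e_d$ are the unit vectors. For a function $g$ on $Q_d$ put
$$D_ig(y)=g(y+e_i)-g(y),\qquad
|\nabla g|={1\over2}\Bigl(\sum_i(D_ig)^2\Bigr)^{1/2}.$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function, and let $\Lambda=\varphi\circ\Phi^{-1}$, with
$\Lambda(0)=\Lambda(1)=0$. The function $\Lambda$ is concave and less than $1$,
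and $\Lambda(\delta)/\delta\sim\sqrt{2\ln(1/\delta)}$ as $\delta\to0$. Bobkov
\cite{Bobkov} proved that every $f:Q_d\to[0,1]$ satisfies
$\Lambda(\E f)\le\E\sqrt{\Lambda(f)^2+|\nabla f|^2}$. In particular,
\begin{equation}
\label{bobkov}
\Lambda(\E f)\le\E\,\Lambda(f)+\E\,|\nabla f|.
\end{equation}

For $0<t\le1/2$, let $z$ be a random vector, independent of $y$, whose
coordinates are independent and equal to $1$ with probability $t$. Write
$Tg(y)=\E_z\,g(y+z)$. Given $S$ and its pieces, define
$$w_0=T\one_S,\qquad w_j=T\one_{A_j}\quad(1\le j\le N).$$
These functions are nonnegative, their sum is $1$, and $\E\,w_0=s$.

We first use Lemma \ref{thick} to show that the noise seldom takes a vertex
out of its piece.

\begin{lemma}
\label{noise}
The probability $\eta$ that $y$ and $y+z$ do not lie in a common piece is at
most $(18+90\sqrt{2td})\,s$.
\end{lemma}

\begin{proof}
Consider first a cube $Q_n$ from which a set of density $s'$ has been deleted.
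We claim that the vertices outside a largest piece have density at most
$(9+45\sqrt n)s'$. This is clear if $n=0$ or if there are no pieces. Otherwise
let $A_1$ be a largest piece and apply Lemma \ref{thick}. Every other piece has
density at most $1/2$, so for $j\ne1$ Lemma \ref{expand} gives
$$|\partial A'_j|\ge{1\over4}\sqrt{\ln2\over n}\,|A'_j|
\ge{|A'_j|\over5\sqrt n}.$$
The boundaries have total density at most $9s'$, so the sets $A'_j$ with
$j\ne1$ have total density at most $45\sqrt n\,s'$. The vertices that lie in no
$A'_j$ have density at most $9s'$. This proves the claim.

We can generate $z$ by putting each coordinate into a set $J$ independently
with probability $2t$, and then choosing $z$ uniformly among the vectors that
vanish outside $J$. Given $J$ and the coordinates of $y$ outside $J$, each of
$y$ and $y+z$ is uniform in the same subcube of dimension $|J|$. Let $s'$ be
the density of $S$ in this subcube. If both vertices lie in one component of
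the subcube minus $S$, then they lie in a common piece. By the claim,
$$\eta\le2\,\E\bigl[(9+45\sqrt{|J|})\,s'\bigr].$$
Since $\E[s'\mid J]=s$ and $\E\sqrt{|J|}\le\sqrt{2td}$, the lemma follows.
\end{proof}

\begin{lemma}
\label{gradient}
At every vertex $y$ the following hold.
\begin{enumerate}
\item[(a)] $-w_0(y+e_i)\le D_iw_j(y)\le w_0(y)$ for all $i$ and all $j\ge1$.
\item[(b)] $\sum_i(D_iw_j(y))^2\le w_j(y)/t$ for all $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the adjacent vertices $y+z$ and $y+e_i+z$ lies in $A_j$ and the other
does not, then the other lies in $S$. Taking expectations over $z$ gives (a).

For (b), let $R_i=t/(1-t)$ if $z_i=0$ and $R_i=(1-t)/t$ if $z_i=1$. This is the
density of the law of $z+e_i$ with respect to the law of $z$. Hence for any $g$,
$$D_iTg(y)=\E_z\bigl[g(y+z)(R_i-1)\bigr].$$
The variables $R_i-1$ are independent, with mean $0$ and variance
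$(1-2t)^2/(t(1-t))\le1/t$. Bessel's inequality gives
$\sum_i(D_iTg(y))^2\le T(g^2)(y)/t$. Now take $g=\one_S$ or $g=\one_{A_j}$.
\end{proof}

\begin{theorem}
\label{cube}
Let $d\to\infty$, and let $\delta=\delta(d)\to0$ be such that
$L=\ln(1/\delta)=o(\sqrt d)$. Then the hypercube $Q_d$ satisfies
$$(1-o(1))\sqrt{2L\over d}\le\sigma(\delta)\le(2+o(1))\sqrt{2L\over d}.$$
\end{theorem}

\begin{proof}
Fix $\eps$ with $0<\eps<1/4$. We begin with the lower bound. Let $S$ attain
$\sigma(\delta)$, so that $s\le9\sqrt{L/d}$ by Theorem \ref{hamming}. Put
$t=(L\sqrt d)^{-1/2}$. Then $t\to0$, $tL\to0$, and $t\sqrt d\to\infty$.
Together with Lemma \ref{noise} this gives
\begin{equation}
\label{small}
\eta=O\bigl(\sqrt{L/d}+\sqrt{tL}\bigr)=o(1)
\qquad\mbox{and}\qquad s/t=o(\sqrt L).
\end{equation}

Let $\gamma=1/(1/2-\eps)$ and $\psi(x)=\gamma\max\{0,\ x-1/2-\eps\}$. For
$j\ge1$ define $f_j=\psi(w_j)$. The function $\psi$ maps $[0,1]$ to $[0,1]$, is
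$\gamma$-Lipschitz, and satisfies $1-\gamma(1-x)\le\psi(x)\le x$ there. We
apply (\ref{bobkov}) to every $f_j$, sum over $j$, and estimate the three
resulting sums.

{\em The left side.} We have $\E f_j\le\E w_j\le\delta$, so by concavity
$\Lambda(\E f_j)\ge(\Lambda(\delta)/\delta)\,\E f_j$. For each $y$, the
quantity $1-\max_{j\ge1}w_j(y)$ is at most the probability that $y+z$ is not in
a common piece with $y$. Hence $\sum_j\E f_j\ge1-\gamma\eta$. By
(\ref{small}),
\begin{equation}
\label{left}
\sum_j\Lambda(\E f_j)\ge(1-o(1))\sqrt{2L}.
\end{equation}

{\em The first term on the right.} At any vertex at most one $f_j$ is nonzero,
so
\begin{equation}
\label{middle}
\sum_j\E\,\Lambda(f_j)\le1.
\end{equation}

{\em The gradients.} Fix $y$. At most one index $j\ge1$ has $w_j(y)>1/2$. For
such an index, Lemma \ref{gradient}(a) gives
$|D_if_j(y)|\le\gamma(w_0(y)+|D_iw_0(y)|)$. By the triangle inequality and
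Lemma \ref{gradient}(b),
$$|\nabla f_j|(y)\le{\gamma\over2}\left(\sqrt d\,w_0(y)+\sqrt{w_0(y)/t}\right).$$
For every other index $j\ge1$ we have $f_j(y)=0$, and $D_if_j(y)\ne0$ is
possible only if $D_iw_j(y)>\eps$. By Lemma \ref{gradient}(a), such a pair
$(i,j)$ exists only if $w_0(y)>\eps$, an event of probability at most $s/\eps$.
By Lemma \ref{gradient}(b), summed over $j$, there are at most $1/(\eps^2t)$
such pairs. Since $|\nabla f_j|\le{1\over2}\sum_i|D_if_j|$, each pair
contributes at most $1/2$ to $\sum_j|\nabla f_j|(y)$. Taking expectations, and
using $\E\sqrt{w_0}\le\sqrt s$ and (\ref{small}), we get
\begin{equation}
\label{right}
\sum_j\E\,|\nabla f_j|
\le{\gamma\over2}\left(s\sqrt d+\sqrt{s/t}\right)+{s\over2\eps^3t}
={s\sqrt d\over1-2\eps}+o(\sqrt L).
\end{equation}

Since $L\to\infty$, the inequalities (\ref{bobkov}), (\ref{left}),
(\ref{middle}), and (\ref{right}) give $s\ge(1-2\eps-o(1))\sqrt{2L/d}$.

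For the upper bound, apply Lemma \ref{ball} with $p=1/2$ and
$u=\lfloor\eps a\rfloor$. Then $4a/d\le1-\theta\le4(1+\eps)a/d=o(1)$, and
$\theta^{u+1}\le e^{-4\eps a^2/d}=\delta^{2\eps}=o(1)$. By Theorem \ref{upper},
$$\sigma(\delta)\le(1+\eps+o(1)){4a\over d}
=(2+2\eps+o(1))\sqrt{2L\over d}.$$
As $\eps$ was arbitrary, both bounds follow.
\end{proof}

\begin{corollary}
\label{cubeint}
As $d\to\infty$, the integrity of the hypercube lies between
$$LB=(1-o(1))\,2^d\sqrt{\ln d\over d}\qquad\mbox{and}\qquad
UB=(2+o(1))\,2^d\sqrt{\ln d\over d}.$$
\end{corollary}

\begin{proof}
For every $\delta$ we have
$\min\{\delta,\sigma(\delta)\}\le I(Q_d)/2^d\le\delta+\sigma(\delta)$. Use
Theorem \ref{cube} with $\delta=(\ln d)/\sqrt d$ on the left and with
$\delta=1/\sqrt d$ on the right. In both cases $2L=(1+o(1))\ln d$. The first
choice of $\delta$ exceeds $\sqrt{(\ln d)/d}$ for large $d$, and the second is
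$o(\sqrt{(\ln d)/d})$.
\end{proof}

\section{Conclusions}

We have determined the order of the integrity of the hypercube, closing the gap
left by \cite{BGHKLP} and \cite{BMW}. The same order, $q^d\sqrt{(\ln d)/d}$,
holds for all Hamming graphs with absolute constants, and the cost of every
piece size is known to the same accuracy.

The method splits the pieces into smalls and bigs, makes each side extremal on
its own, and then compares the two. It applies to every abelian Cayley graph
and reduces the problem of deleting vertices to an isoperimetric problem for a
single set.

We have not determined the leading constant for the hypercube. Our lower and
upper bounds differ by a factor of $2$, and we do not know whether carving out
balls is asymptotically optimal.

\end{document}
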